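\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}

\begin{document}

\title[The symplectic quotient of a free algebra]{A short computation of the first lower central series components of the symplectic quotient of a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A'_{2n}$ be the free algebra on $2n$ generators modulo the relation $\sum[x_i,x_{i+n}]=0$. Bond and Jordan listed the composition factors of $A'_{2n}/M_3$, $\bar B_1(A'_{2n})$ and $B_2(A'_{2n})$ over the Lie algebra $H_{2n}$ of Hamiltonian vector fields. We compute these factors by a short argument which assumes nothing from the representation theory of $H_{2n}$. It recovers their lists in form degrees below $n$, and corrects them in degrees $n$ and $n+1$. For $n\geq2$, the modules $\bar B_1$ and $B_2$ are multiplicity free, of lengths $n+1$ and $n$.
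\end{abstract}

\maketitle

\section{Introduction and Results}

For an associative $\CC$-algebra $A$, put $L_1=A$ and $L_{k+1}=[A,L_k]$. These subspaces form the lower central series of $A$. Let $M_k$ be the two-sided ideal generated by $L_k$, and set $B_k(A)=L_k/L_{k+1}$ and $\bar B_1(A)=A/(L_2+M_3)$. The subject goes back to Feigin and Shoikhet \cite{FS}, who expressed $A/M_3$ and $B_2(A)$ through differential forms when $A$ is free. For later developments, see \cite{DKM}, \cite{AJ}.

Let $A_{2n}=\CC\langle x_1,\ldots,x_{2n}\rangle$, where $n\geq1$, and let $\omega=\frac12\sum_{i=1}^n[x_i,x_{i+n}]$.

\begin{mydef}[\cite{BoJ}]
The algebra $A'_{2n}=A_{2n}/\langle\omega\rangle$ is called the \emph{symplectic quotient} of $A_{2n}$.
\end{mydef}

The Feigin--Shoikhet map sends $\omega$ to the symplectic form $\sum dx_i\wedge dx_{i+n}$, for which we use the same letter. Bond and Jordan \cite{BoJ} regarded $A'_{2n}/M_3$, $\bar B_1(A'_{2n})$ and $B_2(A'_{2n})$ as modules over the Lie algebra $H_{2n}$ of polynomial vector fields preserving this form. Their main results \cite[Theorems 1.3--1.5]{BoJ} list the composition factors. Their proof, the only one we know of, rests on Rudakov's determination of the lengths of the degenerate induced $H_{2n}$-modules \cite{R}. It also uses the duality between induction and coinduction, branching from $\mathfrak{gl}_{2n}$ to $\spn$, and the submodule lattices of tensor field modules.

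In this paper we replace all of these by two short exact sequences and one application of Cartan's formula. Call a polynomial $k$-form $\alpha$ on $\CC^{2n}$, with $0\leq k\leq n+1$, \emph{primitive} if $\omega^{n-k+1}\wedge\alpha=0$. Let $P^k$ be the space of primitive $k$-forms, and $X_k\subset P^k$ the subspace of closed ones. Note that $P^{n+1}=X_{n+1}=0$. We give a direct proof of the following known fact.

\begin{prop}\label{simple}
The $H_{2n}$-modules $X_0,\ldots,X_n$ are irreducible and pairwise non-isomorphic.
\end{prop}

No other irreducible modules occur in the three main theorems.

\begin{thm}\label{AM3}
Counted with multiplicity, the composition factors of the $H_{2n}$-module $A'_{2n}/M_3$ are
\begin{align*}
&X_0,\ X_1;\\
&X_{k-1},\ X_k,\ X_k,\ X_{k+1} &&\text{for each even $k$ with } 2\leq k\leq n-1;\\
&X_{n-1},\ X_n,\ X_n &&\text{when $n$ is even.}
\end{align*}
\end{thm}

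\begin{thm}\label{B1}
The $H_{2n}$-module $\bar B_1(A'_{2n})$ has composition factors $X_0,X_1,\ldots,X_n$, each occurring once.
\end{thm}

\begin{thm}\label{B2}
For $n\geq2$, the $H_{2n}$-module $B_2(A'_{2n})$ has composition factors $X_1,\ldots,X_n$, each occurring once. For $n=1$ it is zero.
\end{thm}

\begin{rem}\label{compare}
The theorems of \cite{BoJ} cannot be proved exactly as stated there, because they contain errors in the top degrees. They are phrased in terms of submodules $Y_k,Z_k,T_k$ of $\mathcal F_{(1^k)}=P^k$, which we recall in Section \ref{dictsec}. Sorted by the even form degree $k$, their lists read:
\[
\begin{array}{c|c|c|c}
 & A'_{2n}/M_3 & \bar B_1 & B_2\\ \hline
k=0 & P^0/X_0,\ X_0 & P^0/X_0,\ X_0 & \\
2\leq k<n & P^k/T_k,\ Y_k/X_k,\ Z_k/X_k,\ X_k & P^k/T_k,\ Y_k/X_k & Z_k/X_k,\ X_k\\
k=n & P^n/X_n,\ X_n & P^n/X_n & X_n
\end{array}
\]
We prove the first two rows as they stand. The rest needs two corrections.
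\begin{enumerate}
\item For even $n$, the module $P^n/X_n$ is reducible, with factors $X_{n-1}$ and $X_n$. The factor $X_{n-1}$ belongs to $B_2$ rather than to $\bar B_1$.
\item For odd $n\geq3$, the module $B_2$ has an additional factor $X_n$, in form degree $k=n+1$.
\end{enumerate}
Remarks \ref{ex2} and \ref{ex3} give the smallest counterexamples. The second correction is our only reason for including Lemma \ref{cyclic}.
\end{rem}

Section \ref{prelims} concerns differential forms alone, and contains the proof of Proposition \ref{simple} and the two exact sequences. Section \ref{action} expresses the three modules through forms. Section \ref{structure} deduces the theorems and translates them into the notation of \cite{BoJ}. The components $B_k$ with $k\geq3$ are not treated.

\subsection{Attributions}
The plan of reducing the problem to forms modulo $\omega$ comes from \cite{BoJ}. The composition factors of $P^k$ are due to Rudakov \cite{R} and Shen \cite{S}; see \cite{DSY} for a summary, and \cite{BDK} for a treatment by singular vectors and a reduced de Rham complex. The passage from $\gamma$ to $d\beta$ in Section \ref{irrsec} is the operator $\partial_+\partial_-$ of Tseng and Yau \cite{TY}, and Lemma \ref{sequences} is a relative of their Poincar\'e lemmas for primitive forms. Lemma \ref{cyclic} is an elementary substitute for the computation of the cyclic homology of preprojective algebras in \cite{EG}. It uses the cyclic derivative, an idea going back to \cite{RSS}, and reproves a case of \cite[Proposition 8.2.2]{CBEG} on the center of such an algebra.

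\section{Preliminaries}\label{prelims}

\subsection{Differential forms and the Lie algebra $H_{2n}$}
Let $\Omega^k$ be the space of polynomial $k$-forms on $\CC^{2n}$, which is zero unless $0\leq k\leq 2n$. Let $C^k\subset\Omega^k$ be the closed forms. We write wedge products by juxtaposition.

The Lie algebra $H_{2n}$ acts on forms by Cartan's formula $D\cdot\alpha=d\iota_D\alpha+\iota_Dd\alpha$. The differential $d$ and multiplication by $\omega$ commute with this action and with each other. The algebra $H_{2n}$ contains the constant fields $\partial_i$, the linear fields in $\spn$, and, for each polynomial $f$, the field $D_f$ defined by $\iota_{D_f}\omega=-df$.

We use three classical facts. The last two are statements of finite-dimensional linear algebra; see \cite[Proposition 1.2.30]{H} and \cite[Theorem 17.5]{FH}.
\begin{itemize}
\item[(P)] The Poincar\'e lemma: $C^0=\CC$, and $C^{k+1}=d\Omega^k$ for $k\geq0$.
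\item[(L)] The Lefschetz isomorphism: $\omega^j\colon\Omega^{n-j}\to\Omega^{n+j}$ is bijective for $j\geq0$.
\item[(S)] For $0\leq k\leq n$, the space $V_k$ of primitive $k$-forms with constant coefficients is the irreducible $\spn$-module of highest weight $(1^k)$.
\end{itemize}
Since $\omega$ has constant coefficients, $P^k=\Omega^0\otimes V_k$. By (L), multiplication by $\omega^j$ is injective on $\Omega^k$ when $k+j\leq n$, and $\Omega^k=\omega\Omega^{k-2}$ when $k>n$. We also have
\begin{align}
\Omega^k&=P^k\oplus\omega\Omega^{k-2} &&(0\leq k\leq n+1),\label{split}\\
C^{n+j+1}&=\omega^j\,d\Omega^{n-j} &&(j\geq0).\label{lift}
\end{align}
The first holds because, by (L), multiplication by $\omega^{n-k+1}$ maps $\omega\Omega^{k-2}$ bijectively onto $\Omega^{2n-k+2}$. For the second, apply $d$ to $\Omega^{n+j}=\omega^j\Omega^{n-j}$ and use (P).

\subsection{Closed primitive forms}\label{irrsec}

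\begin{proof}[Proof of Proposition \ref{simple}]
The common kernel of the $\partial_i$ on $X_k$ is $V_k$, so by (S) the $X_k$ are nonzero and pairwise non-isomorphic. By repeated differentiation, any nonzero submodule of $X_k$ contains a nonzero element of $V_k$, and hence all of $V_k$. So it suffices to show that $V_k$ generates $X_k$. As $X_0=V_0$, we may assume $k\geq1$.

Let $\alpha\in X_k$. Write $\alpha=d\beta$, and put $j=n-k$. The form $\omega^{j+1}\beta$ has degree $n+j+1$, and it is closed because $\alpha$ is primitive. By \eqref{lift} and \eqref{split}, it equals $\omega^jd(\gamma+\omega\gamma')$ for some $\gamma\in P^k$ and $\gamma'\in\Omega^{k-2}$. Replacing $\beta$ by $\beta-d\gamma'$, we obtain
\[
\omega^{j+1}\beta=\omega^jd\gamma.
\]
Write $\gamma=\sum_i f_iv_i$ with $f_i\in\Omega^0$ and $v_i\in V_k$. Contract the identity $\omega^{j+1}v_i=0$ with $D_{f_i}$, and sum over $i$:
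\[
\omega^{j+1}\sum_i\iota_{D_{f_i}}v_i=(j+1)\,\omega^j\sum_i df_i\,v_i=(j+1)\,\omega^{j+1}\beta.
\]
Multiplication by $\omega^{j+1}$ is injective on $\Omega^{k-1}$, so $(j+1)\beta=\sum_i\iota_{D_{f_i}}v_i$. Now apply $d$. Since $dv_i=0$, Cartan's formula gives
\[
(j+1)\,\alpha=\sum_iD_{f_i}\cdot v_i.\qedhere
\]
\end{proof}

\subsection{Forms modulo $\omega$}
Define the $H_{2n}$-modules
\[
Q_k=\Omega^k/\omega\Omega^{k-2},\qquad E_k=C^k/\omega C^{k-2}.
\]
Then $Q_k=0$ for $k>n$, and \eqref{lift} shows that $E_k=0$ for $k>n+1$. All functions and all $1$-forms are primitive, so
\begin{equation}\label{zero}
Q_0=P^0,\qquad d\colon P^0/X_0\xrightarrow{\ \sim\ }X_1.
\end{equation}

\begin{lma}\label{sequences}
There are exact sequences of $H_{2n}$-modules
\begin{align}
&0\to X_k\to E_k\to X_{k-1}\to0 &&(2\leq k\leq n+1),\label{seqE}\\
&0\to E_k\to Q_k\xrightarrow{d}E_{k+1}\to0 &&(2\leq k\leq n),\label{seqQ}
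\end{align}
whose injections are induced by the inclusions $X_k\subset C^k\subset\Omega^k$.
\end{lma}

\begin{proof}
For \eqref{seqE}, put $j=n-k+1$. By \eqref{split} and (L), each $\alpha\in C^k$ can be written uniquely as $\alpha_0+\omega\beta$, with $\alpha_0\in P^k$ and $\beta\in\Omega^{k-2}$. The form $\omega^{j+1}\beta=\omega^j\alpha$ is closed, which says that $d\beta$ is primitive. So $\alpha\mapsto d\beta$ is a module map $C^k\to X_{k-1}$. If $\beta$ is closed then so is $\alpha_0$, and hence the kernel is $X_k\oplus\omega C^{k-2}$.

To see that this map is onto, take an element of $X_{k-1}$ and write it as $d\beta$. Then $\omega^{j+1}\beta\in C^{n+j+1}$, so by \eqref{lift} it equals $\omega^j\alpha$ for some $\alpha\in C^k$. Thus $\alpha-\omega\beta$ is primitive, and $\alpha\mapsto d\beta$.

For \eqref{seqQ}, fact (P) gives $d\Omega^k=C^{k+1}$ and $d(\omega\Omega^{k-2})=\omega C^{k-1}$. So $d\colon\Omega^k\to E_{k+1}$ is onto, with kernel $C^k+\omega\Omega^{k-2}$. Finally, suppose that $\omega\beta\in C^k$. Then $\omega\,d\beta=0$ and $d\beta$ has degree $k-1<n$, so $d\beta=0$. Hence $E_k\to Q_k$ is injective.
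\end{proof}

\section{Action of $H_{2n}$ on the quotients}\label{action}

In this section $A=A_{2n}$ and $I=\langle\omega\rangle$, and $L_k$, $M_k$ refer to $A$. Put
\[
\Omega^{ev}=\bigoplus_{i\geq0}\Omega^{2i},\qquad C^{+}=\bigoplus_{i\geq1}C^{2i},\qquad C^{ev}=\CC\oplus C^+.
\]
Like \cite{BoJ}, we start from the following result on free algebras.

\begin{thm}[\cite{FS}]\label{FSthm}
Equip $\Omega^{ev}$ with the associative product $\alpha*\beta=\alpha\beta+d\alpha\,d\beta$. The algebra homomorphism $\phi\colon A\to\Omega^{ev}$ with $\phi(x_i)=x_i$ is surjective and has kernel $M_3$. It induces an isomorphism $L_2/L_3\cong C^+$.
\end{thm}

Vector fields act on $A/M_3$, $\bar B_1(A)$ and $B_2(A)$ through these identifications. For even forms, $\alpha*\beta-\beta*\alpha=2\,d\alpha\,d\beta$. Hence $\phi(\omega)=\omega$, and since this form is closed, $\phi(a\omega b)=\omega\,\phi(ab)$. It follows that
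\begin{equation}\label{images}
\phi(I)=\omega\Omega^{ev},\qquad \phi([A,I])=\omega\,\phi(L_2)=\omega C^+.
\end{equation}
To find $B_2(A'_{2n})$ we also need $\phi(L_2\cap I)$, which can be smaller than $\phi(L_2)\cap\phi(I)$.

\begin{lma}\label{cyclic}
Let $n\geq2$ and $a\in A$. If $a\omega\in L_2$, then $a\in\CC+I$.
\end{lma}

\begin{proof}
For a generator $z$, define a linear map $\delta_z\colon A\to A$ on words by $\delta_z(w)=\sum_{w=uzv}vu$. This sum is unchanged by a cyclic rotation of $w$, so $\delta_z(L_2)=0$. Put $p=x_2$ and $q=x_{n+2}$. In $\delta_z(a\omega)$, the occurrences of $z$ inside $a$ contribute terms $v\omega u\in I$. The remaining occurrences give
\[
0=\delta_q(2a\omega)\equiv[a,p],\qquad 0=\delta_p(2a\omega)\equiv[q,a]\pmod I.
\]

Order words by length and then lexicographically, with $x_{n+1}$ the largest letter. The leading word of $\omega$ is $x_{n+1}x_1$, which does not overlap itself. By the diamond lemma \cite[Theorem 1.2]{B}, we therefore have $A=N\oplus I$, where $N$ is spanned by the words not containing $x_{n+1}x_1$. Let $b$ be the component of $a$ in $N$. Multiplication by $p$ or $q$, on either side, preserves $N$. Hence $[b,p]$ and $[b,q]$ lie in $N\cap I=0$.

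If $b$ commutes in $A$ with a generator $z$, then $b\in\CC[z]$. Otherwise, among the words of $b$ that are not powers of $z$, choose $w$ with the fewest initial letters $z$; then $wz$ occurs in $bz$ but not in $zb$. We conclude that $b\in\CC[p]\cap\CC[q]=\CC$.
\end{proof}

\begin{prop}\label{intersection}
For $n\geq2$, we have $\phi(L_2\cap I)=\omega C^{ev}$.
\end{prop}

\begin{proof}
The subspace $\CC\omega+[A,I]$ of $L_2\cap I$ maps onto $\omega C^{ev}$, by \eqref{images}. Also $I=A\omega+[A,I]$, since $b\omega c=cb\omega+[b\omega,c]$. So it remains to show that $\phi(a\omega)\in\omega C^{ev}$ whenever $a\omega\in L_2$.

By Lemma \ref{cyclic}, the closed form $\phi(a\omega)$ equals $\lambda\omega+\sum_{m\text{ even}}\omega^2\gamma_m$, with $\lambda\in\CC$ and $\gamma_m\in\Omega^m$. Thus $\omega^2d\gamma_m=0$ for each $m$. If $m\leq n-3$, then (L) gives $d\gamma_m=0$, so $\omega^2\gamma_m\in\omega C^{m+2}$. If $m\geq n-2$, the same conclusion holds because $E_{m+4}=0$.
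\end{proof}

\begin{cor}\label{forms}
The action of $H_{2n}$ descends to $A'_{2n}/M_3$, $\bar B_1(A'_{2n})$ and $B_2(A'_{2n})$, and $\phi$ induces isomorphisms of modules
\begin{align*}
A'_{2n}/M_3&\cong\Omega^{ev}/\omega\Omega^{ev},\\
\bar B_1(A'_{2n})&\cong\Omega^{ev}/(C^++\omega\Omega^{ev}),\\
B_2(A'_{2n})&\cong C^+/\omega C^{ev}\qquad(n\geq2).
\end{align*}
For $n=1$, we have $B_2(A'_2)=0$.
\end{cor}

\begin{proof}
The spaces $L_k(A'_{2n})$ and $M_k(A'_{2n})$ are the images of $L_k$ and $M_k$. So the left-hand sides are $A/(M_3+I)$, $A/(L_2+M_3+I)$, and
\[
(L_2+I)/(L_3+I)\cong L_2/\bigl(L_3+(L_2\cap I)\bigr).
\]
Apply Theorem \ref{FSthm}, equation \eqref{images} and Proposition \ref{intersection}. The denominators on the right-hand sides are stable under $H_{2n}$, so the action descends. The last claim holds because $A'_2$ is commutative.
\end{proof}

\section{Structure of the three modules}\label{structure}

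\subsection{Composition factors}

\begin{proof}[Proof of Theorems \ref{AM3}, \ref{B1} and \ref{B2}]
Split Corollary \ref{forms} by form degree. By \eqref{seqQ}, we have $\Omega^k/(C^k+\omega\Omega^{k-2})\cong E_{k+1}$ for $2\leq k\leq n$. So, with $k$ running over even integers,
\begin{align*}
A'_{2n}/M_3&\cong Q_0\oplus\bigoplus_{2\leq k\leq n}Q_k,\\
\bar B_1(A'_{2n})&\cong Q_0\oplus\bigoplus_{2\leq k\leq n}E_{k+1},\\
B_2(A'_{2n})&\cong\bigoplus_{2\leq k\leq n+1}E_k\qquad(n\geq2).
\end{align*}
By \eqref{zero}, the module $Q_0$ has factors $X_0,X_1$. By \eqref{seqE}, the module $E_m$ has factors $X_{m-1},X_m$ for $2\leq m\leq n+1$. By \eqref{seqQ}, the module $Q_k$ then has factors $X_{k-1},X_k,X_k,X_{k+1}$ for $2\leq k\leq n$. After discarding $X_{n+1}=0$, all of these are irreducible by Proposition \ref{simple}. Collecting them gives the three lists.
\end{proof}

\subsection{Comparison with the lists of Bond and Jordan}\label{dictsec}
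The submodules appearing in Remark \ref{compare} are defined in \cite{BoJ} by the Lefschetz component in which $d\alpha$ lies:
\[
Y_k=\{\alpha\in P^k: d\alpha\in P^{k+1}\},\qquad Z_k=\{\alpha\in P^k:d\alpha\in\omega P^{k-1}\},
\]
and $T_k=Y_k+Z_k$. Together with \eqref{zero}, the next proposition turns the factors just found in degrees $k<n$ into the first two rows of the table.

\begin{prop}
For $2\leq k\leq n-1$, we have
\[
Z_k/X_k\cong X_{k-1},\qquad Y_k/X_k\cong X_{k+1},\qquad P^k/T_k\cong X_k.
\]
\end{prop}

\begin{proof}
The map $d\colon Y_k\to X_{k+1}$ has kernel $X_k$. It is nonzero on $x_1dx_2\cdots dx_{k+1}\in Y_k$, so it is onto by Proposition \ref{simple}. This gives the second isomorphism.

Suppose that $\alpha\in P^k$ and $d\alpha=\omega\beta$. Then $\beta$ is primitive, since $\omega^{n-k+2}\beta=d(\omega^{n-k+1}\alpha)=0$. It is also closed, since $\omega\,d\beta=0$ and $k<n$. Hence $Z_k$ is the kernel of $d\colon P^k\cong Q_k\to E_{k+1}$. Now \eqref{seqQ} gives $Z_k/X_k\cong E_k/X_k$ and $P^k/T_k\cong E_{k+1}/X_{k+1}$, and \eqref{seqE} finishes the proof.
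\end{proof}

The two remarks below illustrate the corrections, and are not used in the proofs.

\begin{rem}\label{ex2}
For $n\geq2$, Lemma \ref{sequences} shows that $P^n$ has length three, whereas \cite[Theorem 2.8]{BoJ} gives two. For $n=2$, the table in Remark \ref{compare} says that $B_2(A'_4)\cong C^2/\CC\omega$ is irreducible. But $X_2$ is a nonzero proper submodule. Indeed, the closed form $x_1dx_1dx_3$ is not in $X_2+\CC\omega$, because its product with $\omega$ has a nonconstant coefficient.
\end{rem}

\begin{rem}\label{ex3}
In \cite[Corollary 3.3]{BoJ}, the space $\phi(L_2\cap I)$ is identified with $\phi(L_2)\cap\phi(I)$. For $n=3$, the form $\omega\,x_1dx_2dx_3$ is closed, because $dx_1dx_2dx_3$ is primitive. So it lies in $\phi(L_2)\cap\phi(I)$. It is not in $\omega C^2$, because $\omega$ is injective on $\Omega^2$ and $x_1dx_2dx_3$ is not closed. It therefore defines a nonzero element of $B_2(A'_6)$, of word length $5$, which is missing from the table.

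One can confirm this without Lemma \ref{cyclic}. In word length $5$, the space $A_6/L_2$ of cyclic words has dimension $1560$, while $A'_6/L_2(A'_6)$ has dimension $1350$ by the Hilbert series in \cite[Theorem 1.3.1]{EG}. So $I/(L_2\cap I)$ has dimension $210$ in this length. The corresponding part of $I/[A,I]$ is spanned by the $216$ elements $w\omega$, with $w$ a word of length $3$. These satisfy six independent relations $[x_i,\omega]\omega=[x_i\omega,\omega]\equiv0$. Hence $L_2\cap I=[A,I]$ in length $5$, and its image lies in $\omega C^+$ by \eqref{images}.
\end{rem}

\end{document}
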